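\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{LSTheorem}{The Liebeck--Shalev Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Conjugacy Classes in the Rational Group]{Products of Conjugacy Classes in the Asynchronous Rational Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20E32; Secondary 20E45, 20F12, 20F65, 68Q70}

\begin{abstract}
We show that the asynchronous rational group is the cube of each of its nontrivial conjugacy classes, that this exponent is optimal, and that every element is a commutator. For the commutator subgroup of an arbitrary full, flexible group of homeomorphisms of the Cantor set, such as Thompson's group~$V$, we prove analogues of the conjectures of Ore and Thompson, and show that the best general exponent is four.
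\end{abstract}

\maketitle

Belk, Hyde, and Matucci~\cite{BHM} proved that the asynchronous rational group $\R$ of Grigorchuk, Nekrashevych, and Sushchanskii~\cite{GNS} is simple and not finitely generated. Here we establish the sharp form of their simplicity theorem.

\begin{theorem}\label{thm:Main}
Every nontrivial conjugacy class $C$ of\/ $\R$ satisfies $C^3=\R$. The equation $C^2=\R$ holds for some nontrivial classes but not for all, and every element of\/ $\R$ is a commutator.
\end{theorem}

The best earlier bounds that we know come from a theorem of Gal and Gismatullin~\cite[Theorem~5.1]{GG}. It shows that every element of $\R$ is a product of at most nine elements of $C\cup C^{-1}$, and of at most three commutators.

In fact we can handle products of different classes. Define the \newword{height} $m(g)$ of a homeomorphism $g$, or of its conjugacy class, to be the supremum of the sizes of its orbits. Thus involutions have height~$2$, and the elements of infinite order are those of height~$\infty$. The \newword{signature} of a list of $k\geq 3$ nontrivial conjugacy classes is the list $(m_1,\ldots,m_k)$ of their heights. Up to order, each signature is of exactly one of three kinds:
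\begin{itemize}
\item \newword{hyperbolic}, meaning that $\sum_i(1-1/m_i)>2$;\smallskip
\item \newword{Euclidean}, namely $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, or $(2,3,6)$;\smallskip
\item \newword{exceptional}, namely $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, or $(2,2,n)$ with $2\leq n\leq\infty$.
\end{itemize}

\begin{theorem}\label{thm:Signatures}
If $C_1,\ldots,C_k$ are conjugacy classes of\/ $\R$ whose signature is hyperbolic or Euclidean, then $1\in C_1\cdots C_k$. For each exceptional signature there are classes for which this fails.
\end{theorem}

The hyperbolic case uses only that $\R$ is perfect, full, and flexible. (The last two terms are recalled below.) Matui~\cite{Matui} proved that the commutator subgroup of a full, flexible group is simple (see also~\cite[Section~2]{BHM}), and the bounds of Gal and Gismatullin hold in this generality. We strengthen both results as follows.

\begin{theorem}\label{thm:General}
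Let $G$ be a full, flexible group of homeomorphisms of the Cantor set. If $C_1,\ldots,C_k$ are conjugacy classes of\/ $[G,G]$ whose signature is hyperbolic, then $1\in C_1\cdots C_k$. For each other signature there are a group $G$ and classes for which this fails.
\end{theorem}

\begin{corollary}\label{cor:Ore}
Let $S=[G,G]$, with $G$ as above.
\begin{enumerate}
\item Some conjugacy class $C$ of $S$ satisfies $C^2=S$, and every element of $S$ is a commutator in~$S$.\smallskip
\item Every nontrivial conjugacy class $C$ of $S$ satisfies $C^4=S$. In general the exponent cannot be lowered.
\end{enumerate}
\end{corollary}

These groups $S$ include Thompson's group~$V$, Brin's groups~$nV$, R\"over's group, the rational bilipschitz group of~\cite{BHM}, and indeed all the simple vigorous groups of Bleak, Elliott, and Hyde~\cite{BEH}. For finite simple groups, the two assertions in~(1) are Thompson's conjecture and Ore's conjecture, the second of which was proved in~\cite{LOST}. Parallels with finite simple groups concerning generation appear in~\cite{BDHH}, and cubes of classes in infinite symmetric groups are studied in~\cite{Droste}.

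Our method is to choose conjugates whose product is correct outside a controlled set, and then to remove the error. In the hyperbolic case the error is a product of four commutators, by the displacement trick of Burago, Ivanov, and Polterovich~\cite{BIP}, and it is absorbed by four handles of a surface. When all three heights are finite, the surface is supplied by a theorem of Liebeck and Shalev~\cite{LS}. In the Euclidean case we push the error to infinity in the plane. This is a two-dimensional version of the infinite repetition used by Anderson~\cite{And} and in~\cite{BHM}.

\section{Background and Notation}

Let $X=\{0,1\}^\omega$. Maps act on the left, and $[x,y]=xyx^{-1}y^{-1}$. For a finite word~$w$, the \newword{cone} $I_w$ consists of the sequences beginning with~$w$. The \newword{restriction} $f|_w$ of a homeomorphism $f$ is defined by $f(w\xi)=v\,f|_w(\xi)$, where $I_v$ is the smallest cone containing~$f(I_w)$. The group $\R$ consists of the homeomorphisms computed by finite asynchronous transducers. Equivalently, these are the homeomorphisms with only finitely many distinct restrictions~\cite[Theorem~2.5]{GNS}. Its subgroup $V$ consists of the homeomorphisms given by finitely many prefix replacements $w\xi\mapsto w'\xi$.

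A group $G$ of homeomorphisms of $X$ is \newword{full} if it contains every homeomorphism that agrees near each point with some element of~$G$. It is \newword{flexible} if any proper clopen set can be moved into any nonempty clopen set by an element of~$G$. By \cite[Section~2]{BHM}, the group $\R$ is full and flexible, and $[\R,\R]=\R$.

Until the end of Section~\ref{sec:Hyperbolic}, we fix a full, flexible group $G$ and write $S=[G,G]$. Conjugacy classes are taken in~$S$. Recall that a product of conjugacy classes does not depend on the order of the factors. For a clopen set~$U$, let $G_U$ be the group of elements of $G$ that are the identity outside~$U$, and let $S_U=S\cap G_U$.

A \newword{$G$-map} is a homeomorphism between clopen sets that agrees near each point with an element of~$G$. We call its image a \newword{copy} of its domain. Every nonempty clopen set properly contains a copy of every other, by flexibility; to copy $X$ itself, first cut it in two. A $G$-map $\varphi\colon A\to B$ between disjoint sets determines a \newword{swap} in~$G$, which acts as $\varphi$ on~$A$, as $\varphi^{-1}$ on~$B$, and trivially elsewhere.

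The lemmas in this section are variants of standard facts (compare \cite{BEH,GG,Matui}).

\begin{lemma}\label{lem:Basic}
Let $U$ be a nonempty clopen set.
\begin{enumerate}
\item Every coset of $S$ in $G$ meets $G_U$.\smallskip
\item Every element of $S_U$ is a product of two elements of $S$ supported on proper clopen subsets of~$U$.\smallskip
\item Every $G$-map between proper clopen sets extends to an element of~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $1\neq g\in G_U$, choose a nonempty clopen $A\subseteq U$ with $A\cap gA=\emptyset$ and $A\cup gA\neq U$, and let $\sigma$ be the swap determined by $g\colon A\to gA$. Both $\sigma$ and $\sigma^{-1}g$ are supported on proper clopen subsets of~$U$. Applied to $X$, this shows that $G$ is generated by elements supported on proper clopen sets. Each of these has a $G$-conjugate in~$G_U$, which proves~(1). For~(2), use (1) to multiply $\sigma$ by an element supported on a proper clopen subset of $U\setminus(A\cup gA)$, so that the result lies in~$S$.

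For (3), let $\varphi\colon A\to B$ be the given map, choose $h\in G$ with $hB\cap A=\emptyset$, and let $\sigma$ be the swap determined by~$h\varphi$. Then $h^{-1}\sigma$ extends~$\varphi$, and by (1) we can multiply it on the right by an element of $G_{X\setminus A}$ to obtain an element of~$S$.
\end{proof}

A \newword{tower} of height $r$ is a sequence of $G$-maps $T_1\to\cdots\to T_r$ between pairwise disjoint nonempty clopen sets.

\begin{lemma}\label{lem:Towers}
Let $C$ be a conjugacy class. Given finitely many disjoint towers of height at most $m(C)$ that do not cover~$X$, there is an element of $C$ that agrees with all of their maps.
\end{lemma}

\begin{proof}
Let $g\in C$, and let $r$ be the largest of the heights. Some orbit of $g$ has at least $r$ points, so there is a nonempty clopen set $B$ with $B,gB,\ldots,g^{r-1}B$ pairwise disjoint. Map the bases of the towers to disjoint copies inside a proper clopen subset of~$B$, and extend this up the towers so that the tower maps correspond to~$g$. By Lemma~\ref{lem:Basic}, the resulting $G$-map extends to some $s\in S$, and $s^{-1}gs$ is the required element.
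\end{proof}

Observe that a tower of height exactly $m(C)$ automatically \newword{closes up}: the $m(C)$th power of the resulting element is the identity on it, since no orbit is longer than~$m(C)$.

\begin{lemma}\label{lem:Telescope}
Let $t\in G$, let $T$ be a clopen set with $T,tT,\ldots,t^nT$ pairwise disjoint, and let $f_0,\ldots,f_n\in G_T$ satisfy $f_n\cdots f_0=1$. Then $tf=ptp^{-1}$, where
\[
f=\prod_{j=0}^n t^jf_jt^{-j}\qquad\text{and}\qquad p=\prod_{j=1}^n t^j(f_{j-1}\cdots f_0)t^{-j}.
\]
\end{lemma}

\begin{proof}
Comparing the two sides on each set $t^jT$ gives $t^{-1}pt=fp$.
\end{proof}

\begin{lemma}\label{lem:Four}
If $U$ is a nonempty clopen set, then every element of $S_U$ is a product of four commutators in~$S_U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Basic}, it suffices to use two commutators for an element $w\in S$ supported on a clopen set $D\subsetneq U$. Choose clopen sets $D\subsetneq W\subsetneq W'\subsetneq U$ and a $G$-map from $X$ into $W$ that is the identity on~$D$. Conjugation by this map sends $G$ into $G_W$ and fixes~$w$. Hence $w=w_n\cdots w_0$ for some commutators $w_j$ in~$G_W$.

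Now we argue as in~\cite{BIP}. Choose $t\in G_{W'}$ with $W,tW,\ldots,t^nW$ pairwise disjoint. Then $v=\prod_j t^jw_jt^{-j}$ is a commutator in~$G_{W'}$, and so is $vw^{-1}$ by Lemma~\ref{lem:Telescope}. Thus $w$ is a product of two commutators in~$G_{W'}$. By Lemma~\ref{lem:Basic}, we can move their four entries into $S_U$ by multiplying by elements with pairwise disjoint supports in $U\setminus W'$. This does not change the commutators.
\end{proof}

\section{Elements of Infinite Order}

This section is devoted to the following case of Theorem~\ref{thm:General}.

\begin{proposition}\label{prop:Infinite}
If $m(C_1)\geq 3$ and $m(C_2)\geq 2$, then $C_1C_2$ contains every element of $S$ of infinite order.
\end{proposition}

We first describe a configuration that allows a product to be changed at will on a given set. Let
\[
J=\{3,6,15,18,27,30,39,42\}.
\]

\begin{definition}
Let $b,c\in S$ and $h=bc$. A nonempty clopen set $U$ is \newword{adjustable} for $(b,c)$ if, writing $T=cU$, the sets
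\[
U,\ T,\ hT,\ \ldots,\ h^{48}T
\]
are pairwise disjoint, and $c$ agrees with $h^6$ on $h^jT$ for each $j\in J$.
\end{definition}

\begin{lemma}\label{lem:Adjust}
Let $b\in C_1$ and $c\in C_2$, and suppose that $U$ is adjustable for $(b,c)$. Then $bcd\in C_1C_2$ for all $d\in S_U$.
\end{lemma}

\begin{proof}
Let $e=cd^{-1}c^{-1}\in S_T$. By Lemma~\ref{lem:Four}, there are $z_j\in S_T$ $(j\in J)$ such that
\begin{equation}\label{eq:Handles}
[z_{42},z_{39}]\,[z_{30},z_{27}]\,[z_{18},z_{15}]\,[z_6,z_3]\,e=1.
\end{equation}
Write $z^{(j)}=h^jzh^{-j}$, and let $\sigma=e\prod_{j\in J}z_j^{(j+6)}$. Since $ch^j$ agrees with $h^{j+6}$ on~$T$, we have
\[
b(\sigma^{-1}c\sigma)=h(c^{-1}\sigma^{-1}c)\sigma=hdf,
\quad\text{where}\quad
f=e\prod_{j\in J}(z_j^{-1})^{(j)}z_j^{(j+6)}.
\]
The element $t=hd$ agrees with $h$ on $T,\ldots,h^{48}T$, and the product of the components of $f$ from level $48$ down to level $0$ is the left side of~\eqref{eq:Handles}. Lemma~\ref{lem:Telescope} therefore gives $p\in S$ with $hdf=p(hd)p^{-1}$, so $hd\in C_1C_2$.
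\end{proof}

\begin{lemma}\label{lem:Model}
If $m(C_1)\geq 3$ and $m(C_2)\geq 2$, then there are $b\in C_1$, $c\in C_2$, and an adjustable set $U$ for $(b,c)$ that meets every orbit of $bc$ and contains a fixed point of~$bc$.
\end{lemma}

\begin{proof}
We begin with a finite model. Let $P=\{u,0,1,\ldots,217\}$, where $u$ is a symbol, and let $D=P\setminus\{217\}$. Put $u^+=u$, and $i^+=i+1$ for integers $i\in D$. Call the ordered pairs
\[
(u,0),\quad(204,51),\quad(210,102),\quad(216,153),\quad(207,213)
\]
and
\[
(t+j,\,t+j+6)\qquad\bigl(t\in\{0,51,102,153\},\ j\in J\bigr)
\]
\newword{chords}. Each of $u,0,3,6,\ldots,216$ belongs to exactly one chord.

Set $\gamma(p)=q$ for each chord $(p,q)$. If $m(C_2)=2$, set $\gamma(q)=p$ as well. For each remaining $p\in D$, let $\gamma(p)$ be a new symbol~$p^*$. Define $\beta(\gamma(p))=p^+$ for $p\in D$. Then $\beta$ and $\gamma$ are partial injections of $F=P\cup\gamma(D)$, with the following components.
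\begin{itemize}
\item Suppose $m(C_2)\geq 3$. Each chord $(p,q)$ gives a $\gamma$-path $p\to q\to q^*$, and the other $\gamma$-paths have at most two points. The $\beta$-paths are $0\to u$, the paths $(q-1)^*\to q\to p+1$ for chords $(p,q)\neq(u,0)$, and $(i-1)^*\to i$ for the remaining integers~$i\in P$.\smallskip
\item Suppose $m(C_2)=2$. The components of $\gamma$ have at most two points, and we regard its $2$-cycles as paths with two points. The $\beta$-paths are $0\to u\to 1$, the paths $(q-1)^*\to q\to p+1$ and $(p-1)^*\to p\to q+1$ for chords $(p,q)\neq(u,0)$, and $(i-1)^*\to i$ for $i\equiv 2\pmod 3$.
\end{itemize}
Extend each $\beta$-path with fewer than $m(C_1)$ points, and each $\gamma$-path with fewer than $m(C_2)$ points, by appending its own new symbol outside~$F$.

Now choose disjoint copies $Z_p$ of a fixed nonempty clopen set, one for each symbol, that do not cover~$X$. The identifications between these copies turn the paths into towers. Lemma~\ref{lem:Towers} gives $b\in C_1$ realizing the $\beta$-paths and $c\in C_2$ realizing the $\gamma$-paths, and the paths that were not extended close up. Thus $h=bc$ restricts to the identification $Z_p\to Z_{p^+}$ for each $p\in D$. By the choice of chords, the set
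\[
U=Z_u\cup Z_{204}\cup Z_{210}\cup Z_{216}
\]
is adjustable for $(b,c)$, and $h$ is the identity on~$Z_u$.

Let $Y=\bigcup_{p\in F}Z_p$. We claim that every orbit of $h$ contained in $Y\cap c^{-1}Y$ meets~$U$. This is clear for an orbit that meets some $Z_p$ with $p\in P$, so suppose that the orbit uses only starred symbols.

If $m(C_2)\geq 3$, then $cZ_{q^*}$ meets $Y$ only when a path $p\to q\to q^*$ closes up, in which case $hZ_{q^*}=bZ_p$. But $p$ is the end of a $\beta$-path with two points, so $bZ_p$ is disjoint from~$Y$. If $m(C_2)=2$, then $hZ_{i^*}=bZ_i$, where $3\nmid i$. For $i\equiv 2\pmod 3$ this set is disjoint from~$Y$. For $i\equiv 1\pmod 3$ it is disjoint from~$Y$, or equal to~$Z_0$, or equal to some $Z_{j^*}$ with $j\equiv 2\pmod 3$. In either case we have a contradiction, which proves the claim.

It remains to divert all the other orbits through~$U$. Let $W=X\setminus Y$. Swap $W$ with a copy properly contained in~$Z_{213}$, and use Lemma~\ref{lem:Basic} to correct this swap on the rest of~$Z_{213}$. This gives $\tau\in S$ supported on $W\cup Z_{213}$ with $\tau^{\pm1}W\subseteq Z_{213}$. Let $c'=\tau^{-1}c\tau$ and $h'=bc'$. Then $c'=c$ and $h'=h$ on
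\[
Y_0=(Y\cap c^{-1}Y)\setminus(Z_{207}\cup Z_{213}),
\]
which contains $Z_p$ for all $p\in D\setminus\{207,213\}$. Hence $U$ is adjustable for $(b,c')$, and $h'$ is the identity on~$Z_u$.

Consider a point $x\notin Y_0$. If $x\in Z_{207}\cup Z_{213}$, then $(h')^{-3}x\in U$. If $x\in W$, then $h'x\in Z_{214}$, so $(h')^3x\in U$. Otherwise $\tau x=x$ and $cx\in W$, so $h'x\in bZ_{213}=Z_{208}$, and again $(h')^3x\in U$. Finally, an orbit of $h'$ contained in $Y_0$ is an orbit of~$h$, and meets $U$ by the claim. Thus $(b,c')$ and $U$ have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Infinite}]
Let $g\in S$ have infinite order. Take $b$, $c$, and $U$ from Lemma~\ref{lem:Model}, and let $h=bc$. By compactness, finitely many sets $h^iU$ cover~$X$, so every point visits $U$ within bounded time, both forwards and backwards. We may therefore form the Kakutani--Rokhlin partition over~$U$. That is, let $B_r$ be the set of $x\in hU$ for which $h^{r-1}x$ is the first of $x,hx,h^2x,\ldots$ to lie in~$U$. The finitely many nonempty towers
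\[
B_r\to hB_r\to\cdots\to h^{r-1}B_r
\]
partition~$X$, and their top levels partition~$U$.

Since $U$ contains a fixed point, $B_1$ is nonempty, so the towers with $r\geq 2$ do not cover~$X$. As $m(g)=\infty$, Lemma~\ref{lem:Towers} gives a conjugate of $g$ that agrees with $h$ outside~$U$. This conjugate is $hd$ for some $d\in S_U$, so it lies in $C_1C_2$ by Lemma~\ref{lem:Adjust}.
\end{proof}

For two classes of involutions, we will only need the following.

\begin{lemma}\label{lem:Contract}
The product of any two nontrivial conjugacy classes contains an element of infinite order.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be disjoint copies of a nonempty clopen set, with $A\cup B\neq X$. By Lemma~\ref{lem:Towers}, the two classes contain elements $b$ and $c$ with $bB\subsetneq A$ and $cA=B$. Then $bcA\subsetneq A$, so $bc$ has infinite order.
\end{proof}

\section{Hyperbolic Signatures}\label{sec:Hyperbolic}

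For three classes of finite height we use the following special case of \cite[Theorem~1.9]{LS}.

\begin{LSTheorem}
Let $m_1,m_2,m_3$ be positive integers with $\sum_i 1/m_i<1$, and let $f\in\{0,1\}$. For every sufficiently large multiple $n$ of $2m_1m_2m_3$, there are permutations $\alpha_1,\alpha_2,\alpha_3$ of $n+f$ points that generate a transitive group, such that $\alpha_1\alpha_2\alpha_3=1$ and $\alpha_i$ has $n/m_i$ cycles of length $m_i$ and $f$ fixed points.
\end{LSTheorem}

The divisibility condition makes each $\alpha_i$ even, so the sign condition in~\cite{LS} is satisfied.

\begin{proposition}\label{prop:Finite}
If $C_1,C_2,C_3$ have finite heights $m_1,m_2,m_3$ with $\sum_i 1/m_i<1$, then $1\in C_1C_2C_3$.
\end{proposition}

\begin{proof}
Let $n$ be a large multiple of $2m_1m_2m_3$. Choose a $G$-map $\varphi$ from $X$ onto a proper subset, and write $X\setminus\varphi X=Z\uplus Z'$, where $Z$ is a copy of $X$ and $Z'$ is nonempty. The set $\varphi^nX$ and the sets $\varphi^jZ$ and $\varphi^jZ'$ for $0\leq j<n$ partition $X$ into $n+1$ copies $Z_\omega$ $(\omega\in\Omega)$ of $Z$ and $n$ copies of~$Z'$. (A similar partition is used in~\cite{BEH}.)

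Permute the copies of $Z$ by a Liebeck--Shalev triple with $f=1$, and the copies of $Z'$ by one with $f=0$. This defines $\alpha_1,\alpha_2,\alpha_3\in G$ with product~$1$, and these lie in $S$ because the permutations are even. Let $\omega_i\in\Omega$ be the fixed point of~$\alpha_i$. By Lemma~\ref{lem:Towers} and the observation following it, some $a_i\in C_i$ agrees with $\alpha_i$ outside~$Z_{\omega_i}$.

Let $K=S_Z$. By Lemma~\ref{lem:Basic}(3), the identification of $Z_\omega$ with $Z$ identifies $S_{Z_\omega}$ with~$K$, so we may regard $K^\Omega$ as a subgroup of~$S$. Then $a_i=\alpha_id_i$ for some $d_i\in K^\Omega$. We seek $s_1,s_2,s_3\in K^\Omega$ such that
\[
(s_1a_1s_1^{-1})(s_2a_2s_2^{-1})(s_3a_3s_3^{-1})=1.
\]
The left side lies in~$K^\Omega$. Writing $\omega'=\alpha_3\omega$ and $\omega''=\alpha_2\omega'$, we must therefore solve the equations
\[
s_{1,\omega}\,d_{1,\omega''}\,s_{1,\omega''}^{-1}\cdot
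s_{2,\omega''}\,d_{2,\omega'}\,s_{2,\omega'}^{-1}\cdot
s_{3,\omega'}\,d_{3,\omega}\,s_{3,\omega}^{-1}=1
\qquad(\omega\in\Omega)
\]
in $K$. Each unknown occurs exactly twice, with opposite exponents.

Ignore the constants for a moment, and glue together $n+1$ hexagons labeled by these words. The result is a closed orientable surface~$\Sigma$. It has one vertex for each $\omega\in\Omega$ and one for each cycle of each $\alpha_i$ on~$\Omega$, and the edge $s_{i,\omega}$ joins $\omega$ to its $\alpha_i$-cycle. By transitivity $\Sigma$ is connected, and
\[
\chi(\Sigma)=\sum_i\Bigl(\frac{n}{m_i}+1\Bigr)-(n+1)=2-n\Bigl(1-\sum_i\frac1{m_i}\Bigr).
\]
We may thus assume that $\Sigma$ has genus at least four.

We now carry out the usual cutting and pasting, keeping track of the constants. If an unknown occurs in two different equations, solve one of them for that unknown and substitute into the other. This merges two polygons without changing~$\Sigma$, and eventually a single equation remains. As long as the genus is positive, two of the unknowns are interlaced. After inverting them if necessary, we can apply the identity
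\[
AxByCx^{-1}Dy^{-1}E=[x',y']\,ADCBE,
\]
where $x'=Ax(ADC)^{-1}$ and $y'=ADCBy(AD)^{-1}$. This is an invertible change of unknowns, and the word $ADCBE$ has genus one less. After four steps the equation takes the form
\[
[x_1,y_1][x_2,y_2][x_3,y_3][x_4,y_4]\,Q=1,
\]
where $Q$ involves only constants and the other unknowns. It has a solution in $K$ by Lemma~\ref{lem:Four}.
\end{proof}

We can now prove Theorem~\ref{thm:General} and Corollary~\ref{cor:Ore}, except for the counterexamples, which are given in Section~\ref{sec:Sharp}.

\begin{proof}[Proof of Theorem~\ref{thm:General}]
Order the classes so that $m_1\leq\cdots\leq m_k$. Suppose first that $k=3$. If $m_3$ is finite, use Proposition~\ref{prop:Finite}. If $m_3=\infty$, then $m_2\geq 3$, and $C_3^{-1}\subseteq C_2C_1$ by Proposition~\ref{prop:Infinite}.

If $k\geq 4$, then by Lemma~\ref{lem:Contract} the set $C_1C_2$ contains a class of height~$\infty$. Since $k\geq 5$ or $m_4\geq 3$, the signature $(\infty,m_3,\ldots,m_k)$ is again hyperbolic, and we conclude by induction.
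\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Ore}]
The group $S$ contains involutions, for example a double transposition of four disjoint copies of a clopen set. By Lemma~\ref{lem:Contract}, some product of two involutions has infinite order. Its class $C$ satisfies $C=C^{-1}$, so $1\in C^2$. As $(\infty,\infty,m)$ is hyperbolic for all $m\geq 2$, we obtain $C^2=S$. Every element of $C^2=CC^{-1}$ is a commutator, which proves~(1).

Now let $C$ be any nontrivial class. Every signature of length five is hyperbolic, so $C^4$ contains all nontrivial elements. It also contains~$1$, trivially if $m(C)=2$ and by Theorem~\ref{thm:General} otherwise.
\end{proof}

\section{Euclidean Signatures}

We now specialize to $G=\R$. Say that a homeomorphism is \newword{free of order~$m$} if all of its orbits have exactly $m$ points.

For a Euclidean signature $(m_1,\ldots,m_k)$, the group
\begin{equation}\label{eq:Gamma}
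\Gamma=\langle x_1,\ldots,x_k\mid x_1^{m_1}=\cdots=x_k^{m_k}=x_1\cdots x_k=1\rangle
\end{equation}
is a wallpaper group, in which the $x_j$ are rotations about the vertices of a square or triangle. These vertices lie in different orbits, and every nontrivial rotation in $\Gamma$ is conjugate to a power of some~$x_j$. We can place the vertices in the lattice $\Lambda=\Z[\zeta]$, where $\zeta=e^{2\pi i/N}$ and $N$ is $4$ or~$6$. Then $\Gamma$ consists of maps $z\mapsto\zeta^sz+\lambda$ with $\lambda\in\Lambda$.

Our first task is to make all such maps act rationally. Choose words $p_0,\ldots,p_{N-1}$ whose cones partition~$I_1$. Each nonzero $z\in\Lambda$ can be written uniquely as $\zeta^s(1+u+v\zeta)$ with $0\leq s<N$ and integers $u,v\geq 0$. Define a word $w(z)$ by $w(0)=0$ and
\[
w(z)=\begin{cases}
p_s\,1^v0\,0\,1^{u-v}0&\text{if }u\geq v,\\
p_s\,1^u0\,1\,1^{v-u-1}0&\text{if }u<v.
\end{cases}
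\]
We call $I_{w(z)}$ the \newword{fiber} over~$z$, and write $(z,\xi)$ for $w(z)\xi$. The fibers are disjoint and their union is dense. The remaining points of~$X$ are the \newword{limit points}
\[
p_s1^\omega\qquad\text{and}\qquad p_s1^a0\epsilon1^\omega\quad\bigl(a\geq 0,\ \epsilon\in\{0,1\}\bigr).
\]

\begin{lemma}\label{lem:Lattice}
Let $\gamma(z)=\zeta^rz+\lambda$, where $\lambda\in\Lambda$. Then $(z,\xi)\mapsto(\gamma z,\xi)$ extends to an element $\widehat\gamma\in\R$. If $\zeta^r\neq 1$, then $\widehat\gamma$ fixes no limit point.
\end{lemma}

\begin{proof}
Multiplication by $\zeta$ just permutes the prefixes~$p_s$, so suppose that $\gamma$ is a translation. In the coordinates $(u,v)$ of any one sector, $\gamma$ adds a fixed vector. Let $L$ bound the absolute values of the entries of these $N$ vectors.

If $a=\min(u,v)\geq L$, then $\gamma$ keeps the point in its sector and changes $u-v$ by a constant. It changes $a$ by an amount that depends only on $u-v$, and this amount is constant for $u-v\geq 2L$ and for $u-v<-2L$. So for each $s$ there is a finite partition of $X$ into cones~$I_\alpha$, together with words $\alpha'$ and integers~$\delta_\alpha$, such that our map is given by
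\[
p_s1^a0\,\alpha\,\xi\longmapsto p_s1^{a+\delta_\alpha}0\,\alpha'\xi\qquad\text{for all }a\geq L.
\]
On the cone with prefix $p_s1^L$, it therefore extends continuously, fixes $p_s1^\omega$, and has finitely many restrictions.

The rest of $I_1$ consists of finitely many cones with prefixes $p_s1^a0\epsilon$. The fibers in any cone of this form lie over the consecutive points of a half-line in $\Lambda$ with direction~$\zeta^{s+\epsilon}$. Apart from finitely many points, a translate of such a half-line is another one with the same direction. Hence our map is given on these cones, and on~$I_0$, by finitely many prefix replacements. The same applies to $\gamma^{-1}$, so $\widehat\gamma\in\R$.

Assign the direction $\zeta^s$ to $p_s1^\omega$ and the direction $\zeta^{s+\epsilon}$ to $p_s1^a0\epsilon1^\omega$. We have seen that translations preserve directions. In general, then, $\widehat\gamma$ multiplies directions by~$\zeta^r$, which proves the last assertion.
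\end{proof}

\begin{lemma}\label{lem:Plane}
Let $(m_1,\ldots,m_k)$ be Euclidean, let $1\leq\ell\leq k$, and let $g\in\R$. There are $a_1,\ldots,a_k\in\R$ with product $1$ such that:
\begin{enumerate}
\item $a_j$ is free of order $m_j$ for $j\neq\ell$, and\smallskip
\item some conjugate of $a_\ell$ acts as $0\xi\mapsto 0g(\xi)$ on $I_0$ and is free of order $m_\ell$ on~$I_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put the center of $x_\ell$ at $0$, and let $\Omega\subseteq\Lambda$ be the $\Gamma$-orbit of~$0$. Choose $M\geq 1$ so that $\Gamma$ contains all translations by elements of~$M\Lambda$. Let $\rho\colon\Gamma\to V$ be the linear part $\Gamma\to\langle\zeta\rangle$ followed by a free action of $\langle\zeta\rangle$ on~$X$. Define an action of $\Gamma$ on $X$ by
\[
\gamma(z,\xi)=\begin{cases}(\gamma z,\xi)&\text{if }z\in\Omega,\\ (\gamma z,\rho(\gamma)\xi)&\text{if }z\notin\Omega,\end{cases}
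\]
and by $\widehat\gamma$ on the limit points. Whether $z\in\Omega$ depends only on~$s$ and on $u,v$ modulo~$M$, so a transducer can decide this while copying $w(z)$, and then apply either $\rho(\gamma)$ or the identity to~$\xi$. Composing with $\widehat\gamma$, we see that $\Gamma$ acts by elements of~$\R$.

A nontrivial power of $x_j$ fixes no limit point, and preserves only the fiber over its center. On that fiber it has no fixed points if $j\neq\ell$, and is the identity if $j=\ell$. Thus $x_j$ is free of order $m_j$ for $j\neq\ell$, while $x_\ell$ is the identity on $I_0$ and free of order $m_\ell$ on~$I_1$.

Let $\M$ be the group of elements of $\R$ that act on each fiber over $\Omega$ by some power of $g$ and are the identity elsewhere. It is abelian and normalized by~$\Gamma$, so we write it additively as a $\Z\Gamma$-module. Let $d\in\M$ act as $g$ over $0$ and trivially elsewhere, and let $f$ act as $g$ over each of $0,M,2M,\ldots$ and trivially elsewhere. Since $w(n)=p_0001^{n-1}0$ for $n\geq 1$, the homeomorphism $f$ has finitely many restrictions, so $f\in\M$. If $t\in\Gamma$ is translation by~$M$, then
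\[
d=(1-t)f\in I\M,
\]
where $I$ is the augmentation ideal of $\Z\Gamma$.

Let $\pi_j=x_1\cdots x_j$, with $\pi_0=1$. Replacing $x_\ell$ by $dx_\ell$ changes the product $x_1\cdots x_k$ from the identity to the module element $\pi_{\ell-1}d\in I\M$. If we then conjugate the $j$th factor by $c_j\in\M$ for each~$j$, the product changes by
\[
\sum_j(\pi_{j-1}-\pi_j)c_j=\sum_j(1-y_j)\pi_{j-1}c_j,
\qquad\text{where }y_j=\pi_j\pi_{j-1}^{-1}.
\]
The $y_j$ generate $\Gamma$, so $\sum_j(1-y_j)\M=I\M$. We can therefore choose the $c_j$ to make the product trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Signatures}]
The hyperbolic case is Theorem~\ref{thm:General}, and the counterexamples are in Section~\ref{sec:Sharp}. Suppose then that the signature is Euclidean, and choose $g_j\in C_j$. Partition $X$ into $k$ cones, and on the $\ell$th cone use the elements given by Lemma~\ref{lem:Plane} for $\ell$ and~$g_\ell$. This produces $b_1,\ldots,b_k\in\R$ with product~$1$, where $b_j$ acts as a copy of $g_j$ on one clopen set and is free of order $m_j$ on its complement.

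We claim that $b_j\in C_j$. A free action of a finite cyclic group on a clopen set has a clopen fundamental domain, so the complement is a single closed-up tower of height~$m_j$, with base~$B'$ say. Since $m(g_j)=m_j$, the copy of $g_j$ also contains such a tower, with base~$B$. Subdividing into equal numbers of cones gives a $V$-map $B\uplus B'\to B$. Extend it equivariantly up the towers, and by the identity on the rest of the copy of~$g_j$. The result is an $\R$-map that conjugates $b_j$ to the copy of~$g_j$, and the claim follows.
\end{proof}

One exceptional signature is needed for Theorem~\ref{thm:Main}: we must write the identity as a product of three conjugates of a given involution.

\begin{lemma}\label{lem:Klein}
If $C$ is a class of involutions in $\R$, then $1\in C^3$.
\end{lemma}

\begin{proof}
Let $a\in C$, let $F$ be its fixed set, and let $A$ be the open set of points $x$ that precede $ax$ lexicographically. Then $X=F\uplus A\uplus aA$. Write $A$ as the disjoint union of its maximal cones~$I_v$, let $A_0$ be the union of the corresponding cones~$I_{v0}$, and let $s\colon A\to A$ exchange $v0\xi$ with~$v1\xi$. The quadruples
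\[
(x,\ sx,\ ax,\ asx)\qquad(x\in A_0)
\]
partition $X\setminus F$. Let $\Sym(4)$ act on $X$ by permuting the entries of each quadruple and fixing~$F$. Then $a$ is the image of $(1\,3)(2\,4)$. The three double transpositions are conjugate and have product~$1$, so it suffices to prove that each $r\in\Sym(4)$ acts as an element of~$\R$. Near any point outside $F$, the map $r$ is a composition of $a$ and prefix replacements, so the difficulty is at~$F$.

Call a word $w$ \newword{live} if $I_w$ meets~$F$. Choose $n$ so that each of the finitely many clopen sets $a|_w(X)$ is a union of cones of depth~$n$. Suppose that $w$ is live, and let $I_y$ be the smallest cone containing~$aI_w$. Both $w$ and $y$ are prefixes of a fixed point. If $|y|>|w|$ then $aI_w\subsetneq I_w$, and if $|y|+n<|w|$ then $aI_w\supsetneq I_w$. Neither is possible for an involution, so $|w|-n\leq|y|\leq|w|$.

Consequently, if $vw$ is live and $|w|=n$, then $aI_{vw}\subseteq I_v$. Moreover, the maps $a_{v,w}\colon I_w\to X$ defined by $a(v\xi)=v\,a_{v,w}(\xi)$ form a finite set, since each is determined by $w$, a prefix of~$w$, and a restriction of~$a$.

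Now let $vww'$ be live, with $|w|=|w'|=n$, and let $x\in I_{vww'}\setminus F$. Both $x$ and $ax$ lie in~$I_{vw}$. One of them lies in~$A$, and its maximal cone in $A$ is contained in $I_{vw}$ because $vw$ is live. Hence the quadruple containing $x$ lies in~$I_v$. Once the prefix $v$ is deleted, this ordered quadruple can be recovered from $x$ and $a_{v,w}$ alone. It follows that $rI_{vww'}\subseteq I_v$, so $r$ is continuous at the points of $F$ and is thus a homeomorphism. It also follows that $r$ has finitely many restrictions at live words.

A minimal word that is not live is either empty or a live word followed by a letter, so $r$ has finitely many restrictions at these words too. Each of these has finitely many further restrictions, since on a cone disjoint from $F$ the map $r$ agrees piecewise with finitely many elements of~$\R$. Thus $r\in\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
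No signature of length four is exceptional, so by Theorem~\ref{thm:Signatures} the set $C^3$ contains every nontrivial element. It contains $1$ by Theorem~\ref{thm:Signatures} if $m(C)\geq 3$, and by Lemma~\ref{lem:Klein} if $m(C)=2$. Corollary~\ref{cor:Ore} gives a class with $C^2=\R$ and shows that every element is a commutator. Proposition~\ref{prop:NotReal} below shows that $C^2\neq\R$ whenever $C$ consists of involutions.
\end{proof}

\section{Sharpness}\label{sec:Sharp}

We finish with the counterexamples promised above, starting with the signature $(2,2,\infty)$.

\begin{proposition}\label{prop:NotReal}
Some element of $V$ of infinite order is not a product of two involutions in the homeomorphism group of~$X$.
\end{proposition}

\begin{proof}
Let $g$ be given by the prefix replacements
\begin{gather*}
000\mapsto00,\qquad 001\mapsto10,\qquad 01\mapsto0100,\\
10\mapsto0101,\qquad 110\mapsto011,\qquad 111\mapsto11.
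\end{gather*}
The forward orbit of every point other than $0^\omega$ and $1^\omega$ converges to~$010^\omega$, whereas $g^{-1}$ has two attracting fixed points. So $g$ is not conjugate to its inverse, as a product of two involutions would be.
\end{proof}

For the other signatures, let $V^*$ be the group of homeomorphisms of $X$ that agree locally with elements of $V$ except at finitely many \newword{singular points}. This group is full and flexible. For $f\in V$, let $f^\infty$ be the element $(f,(f,(f,\ldots)))$ of~\cite{BHM}, which fixes $1^\omega$ and sends $1^n0\xi$ to $1^n0f(\xi)$. The map $f\mapsto f^\infty$ is a homomorphism $V\to\R\cap V^*$. Since $V$ is perfect, both $f$ and $f^\infty$ lie in $[V^*,V^*]$.

\begin{proposition}\label{prop:Sharp}
Let $m_1\leq\cdots\leq m_k$ be a signature with finite entries, and let $f_j\in V$ be free of order~$m_j$. Let $x_1,\ldots,x_k$ be conjugates of $f_1^\infty,f_2,\ldots,f_k$ in the homeomorphism group of~$X$. Suppose that either
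\begin{enumerate}
\item the signature is exceptional, or\smallskip
\item the signature is Euclidean and all the $x_j$ lie in $V^*$.
\end{enumerate}
Then $x_1\cdots x_k\neq 1$.
\end{proposition}

\begin{proof}
Otherwise the $x_j$ define an action of the group $\Gamma$ with presentation~\eqref{eq:Gamma}. The element $x_1$ has a unique fixed point~$p$, and with this one exception every orbit of each $x_j$ has $m_j$ points.

In case (1), $\Gamma$ is finite of order $2/\chi$, where $\chi=\sum_j1/m_j-1$. If the orbit $\Gamma p$ has $n$ points, then $0<n\chi\leq 2/m_1$. Let $c$ be the total number of cycles of $x_1,x_2,x_3$ on this orbit. Then
\[
c-n=n\chi+1-\frac1{m_1},
\]
which lies strictly between $0$ and $2$. But the signs of the three permutations have product~$1$, so $c-n$ is an even integer, a contradiction.

In case (2), realize $\Gamma$ as a wallpaper group with $x_1(z)=\theta z$. Let $H$ be the stabilizer of~$p$, and let $L\subseteq\mathbb{C}$ be its group of translations. Every other element of $H$ is a rotation $\gamma x_j^e\gamma^{-1}$, and since $x_j^e$ fixes $\gamma^{-1}p$ we must have $j=1$ and $\gamma\in H$. Thus $H=L\langle x_1\rangle$, and the centers of all nontrivial rotations in $H$ lie in~$L$. In particular $\lambda/(1-\theta)\in L$ for each $\lambda\in L$. As $m_1$ is $2$ or~$3$, we have $|1-\theta|>1$, so the discrete group $L$ is trivial and $H$ is finite.

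It follows that only finitely many $\gamma\in\Gamma$ send $p$ to a singular point of some~$x_j^{\pm1}$. Since $\Gamma$ has one end, there is a path $\gamma_0,\ldots,\gamma_r=\gamma_0x_1$ that avoids these elements, where each $\gamma_{i+1}\gamma_i^{-1}$ is one of the~$x_j^{\pm1}$. Composing along this path shows that $\gamma_0x_1\gamma_0^{-1}$ is a prefix replacement near its fixed point~$\gamma_0p$. Having finite order, it must be the identity near that point. This is impossible, since it has only one fixed point.
\end{proof}

These two propositions supply the counterexamples in Theorems~\ref{thm:Signatures} and~\ref{thm:General}. For Corollary~\ref{cor:Ore}, let $f\in V$ be free of order~$2$, and let $C$ be its class in $[V^*,V^*]$. Then $f^\infty\notin C^3$ by Proposition~\ref{prop:Sharp}. Also $f^\infty\notin C$, and $f^\infty\notin C^2$ because the two factors would commute with $f^\infty$ and hence fix~$1^\omega$.

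\begin{note}
The extremal classes in Theorem~\ref{thm:Main} and Corollary~\ref{cor:Ore} consist of involutions. The constants three and four therefore remain optimal if, as in~\cite{GG}, one allows shorter products and factors from $C\cup C^{-1}$. For an exceptional signature, we have not determined which individual triples of classes satisfy $1\in C_1C_2C_3$.
\end{note}

\end{document}
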